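\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\PS}{\mathcal S}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\En}{\mathcal E}
\newcommand{\nb}{\nabla_b}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\grad}{grad}

\title[Stable Rigidity via Translation Fields]{Stable Rigidity in the Heisenberg Groups\\ via Translation Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

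\begin{document}
\begin{abstract}
For $n\ge2$, Chen, Kao and Lien showed that Pansu spheres are exactly the
volume-preserving stable $C^2$ boundaries of bounded open sets in $\Hn$.
We give a short self-contained proof of both directions. When the square
of a normal speed is written as a combination of translation speeds, its
second variation is an integral of gradient terms alone, even in the
presence of characteristic points. This formula replaces the Jacobi
potential, the Codazzi equation and the Jacobi spectrum.
\end{abstract}
\maketitle

\section{Introduction}
We give a short proof of the classification, due to Chen, Kao and
Lien~\cite{CKL}, of volume-preserving stable $C^2$ boundaries in $\Hn$,
$n\ge2$.

In Euclidean space the corresponding theorem is that of Barbosa and
do Carmo~\cite{BdC}, and Wente~\cite{Wente} reduced its proof to a
comparison of parallel displacement with dilation. In $\mathbb H^1$,
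stationarity already characterizes Pansu spheres
\cite[Theorem~6.10]{RR08}, and they are stable \cite[Theorem~5.9]{HR}.
For $n\ge2$, Montefalcone obtained radial and local
stability~\cite{Mont}, and the preprint of Hladky and Pauls~\cite{HP}
contains a stability argument in $\mathbb H^2$.

The full classification occupies two papers. In \cite{CKL}, the Hessian
of a test field is computed from the Jacobi operator and the Codazzi
equation. The latter is carried down to $C^2$ regularity, and the
resulting divergence identities are extended across the characteristic
set by growth estimates. The companion paper \cite{CKLspec} provides the
variational framework and deduces stability of the spheres from their
complete Jacobi spectrum. Stability also follows from the sharp
isoperimetric inequality of \cite{CKLiso}, which builds on these papers
through \cite{CKLquant}. None of these results is assumed below.

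Throughout, $n\ge2$ and $\Omega\subset\Hn$ is a bounded nonempty open set
which lies locally on one side of its $C^2$ boundary $\Sigma$. We write
$P$ for horizontal perimeter, $V$ for enclosed volume and $\Sigma^*$ for
the noncharacteristic part of $\Sigma$. Consider the smooth ambient
variations that keep $V$ constant. The boundary is
\emph{volume-preserving stationary} if $P'(0)=0$ for all of them, and
\emph{volume-preserving stable} if also $P''(0)\ge0$. A stationary
boundary is a critical point of $P-hV$ for a unique $h$
(Lemma~\ref{lem:stationary}). Its Hessian is
\begin{equation}\label{eq:hessian}
 \B_h(X,X')=\partial_r\partial_s\big|_{r=s=0}\,
 (P-hV)\bigl((\Id+rX+sX')\Sigma\bigr),
\end{equation}
taken in the standard coordinates. The index of $\B_h$ is the supremum
of the dimensions of the spaces of $C^2$ ambient fields on which it is
negative definite.

\begin{theorem}[{\cite[Theorem~1.1]{CKL}}]\label{thm:main}
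For $\Omega$ as above, with the outward orientation on $\Sigma$, the
following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $\Sigma$ is a Pansu sphere, up to left translation and dilation;
\item $\Sigma$ is volume-preserving stable;
\item $\Sigma$ is volume-preserving stationary and $\B_h$ has index one.
\end{enumerate}
In that case the horizontal mean curvature equals $h>0$ on $\Sigma^*$,
and the radius of the sphere is $2n/h$.
\end{theorem}

Let $Q$ be the Hessian regarded as a form on normal speeds. The speeds
of left translations, a scalar $\alpha$ and a vector $K$, lie in its
kernel. Proposition~\ref{prop:cancel} states that
\begin{equation}\label{eq:intro}
 \begin{gathered}
 \varphi^2=\ip KU+\alpha\psi\quad\Longrightarrow\\
 Q(\varphi,\varphi)=\int_\Sigma\bigl(|\nb\varphi|^2-\ip{\nb K}{\nb U}
 -\ip{\nb\alpha}{\nb\psi}\bigr)\,d\sigma_H .
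 \end{gathered}
\end{equation}
The lower-order terms of $Q$ cancel, so they need never be computed, and
the formula holds on all of $\Sigma$ without cutoffs. One choice of $U$
and $\psi$ turns the integrand into a negative sum of squares plus terms
free of curvature, which gives rigidity. Two further choices give the
stability of the spheres.

The plan of the rigidity argument is that of \cite{CKL}. The test
function, the centre map, the dilation correction and the statement of
the centre identity all come from there. What changes is the proof of
that identity, the treatment of characteristic points, and the converse.
Formula \eqref{eq:intro} is a variant of the classical substitution of
Jacobi and Picone. Its closest precedent here is the contraction in
\cite[Section~3]{CKLquant}, which uses the vertical translation alone
and leaves a multiple of the Jacobi potential. In the Riemannian
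Heisenberg $3$-space, an analogous test function appears in
Torralbo--Urbano~\cite{TU}, and Espinar and Mira~\cite{EM} combine it
with the vertical Jacobi field. The separation into radial and angular
parts in our converse goes back to \cite{HP}.

Section~\ref{sec:geometry} describes the model and the centre map.
Section~\ref{sec:variation} sets up the second variation and proves
\eqref{eq:intro}. Sections~\ref{sec:rigidity} and~\ref{sec:stability}
apply it to rigidity and to stability.

\section{Geometry of Pansu spheres}\label{sec:geometry}
Each point of a hypersurface, together with its normal, determines the
centre of a tangent unit Pansu sphere. We fix notation, compute the
model, and show when this centre is constant.

\subsection{The normal angle}
Let $J$ be multiplication by $i$ and $\ip\cdot\cdot$ the real inner
product on $\CC^n$. On $\Hn=\CC^n\times\RR$ the product and contact form
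are
\[
 (z,t)(w,s)=(z+w,\,t+s-\ip{Jz}w),\qquad \Theta=dt+\ip{Jz}{dz}.
\]
We identify $v\in\CC^n$ with the left-invariant horizontal field
$v\cdot\partial_z-\ip{Jz}v\partial_t$. With $T=\partial_t$, we have
$[v,w]=-2\ip{Jv}wT$. Declaring $T$ to be a unit vector orthogonal to
$\CC^n$ gives a Riemannian metric whose volume $dV$ is Lebesgue measure.
The dilations $\delta_\lambda(z,t)=(\lambda z,\lambda^2t)$ multiply $P$
by $\lambda^{2n+1}$ and $V$ by $\lambda^{2n+2}$. Their generator is
$D=z\cdot\partial_z+2t\partial_t$.

Let $d\sigma$ be Riemannian area and $N=N_b+\sin u\,T$ the outward unit
normal, with $N_b\in\CC^n$ and $|u|\le\pi/2$. Thus $|N_b|=\cos u$ and
$\Sigma^*=\{N_b\ne0\}$. The perimeter measure is
$d\sigma_H=\cos u\,d\sigma$, and we put $A=P(\Sigma)$. On $\Sigma^*$ set
\[
 \nu=N_b/|N_b|,\qquad e=J\nu,\qquad \alpha=\tan u .
\]
The horizontal tangent space is $\nu^\perp=\RR e\oplus\xi'\subset\CC^n$,
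where $\xi'=\{\nu,e\}^\perp$. For an orthonormal basis
$E_1,\dots,E_{2n-1}$ of it, a function $\psi$ and $\CC^n$-valued maps
$U,U'$, write $\nb\psi=\sum(E_i\psi)E_i$ and
\[
 \ip{\nb U}{\nb U'}=\sum\ip{E_iU}{E_iU'},\qquad
 \tr\nb U=\sum\ip{E_iU}{E_i}.
\]
The horizontal mean curvature is $H=\tr\nb\nu$. Every horizontal tangent
vector $E$ satisfies $Ez=E$ and $Et=-\ip{Jz}E$.

We use three functions of the angle:
\[
 m=\cos^2u,\qquad a=u+\sin u\cos u,\qquad F=1+u\alpha .
\]
Since $m\alpha=\sin u\cos u$, they satisfy
\begin{equation}\label{eq:profiles}
 du=m\,d\alpha,\qquad da=2m\,du,\qquad F=m+a\alpha,\qquad dF=a\,d\alpha .
\end{equation}
The function $\sin u=\ip NT$ is $C^1$ on $\Sigma$. So are $m$ and $a$,
because they are $C^1$ functions of $\sin u\in[-1,1]$; indeed
$da/d(\sin u)=2\cos u$.

Part (a) of the next lemma is contained in
\cite[Corollary~2.2]{CKLspec}, and its rank argument goes back to
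\cite{CHY}. Part (b) is the volume balance of \cite[Section~4.2]{CKL}.

\begin{lemma}\label{lem:basic}
\textup{(a)} The function $|N_b|^{-1}$ is $d\sigma$-integrable. In
particular $\Sigma\setminus\Sigma^*$ is null and $\Sigma^*$ is dense.

\textup{(b)} One has $\int_\Sigma\bigl(e(u)+2n\,u\alpha\bigr)\,d\sigma_H=0$.
\end{lemma}
\begin{proof}
(a) Near a characteristic point, $\Sigma$ is a $C^2$ graph $t=w(z)$ and
$|N_b|$ is comparable to $|\nabla w+Jz|$. The Jacobian $M$ of
$\nabla w+Jz$ satisfies $M-M^{\mathsf T}=2J$, so its rank is at least
$n\ge2$. Two components $y_1,y_2$ of this map are therefore part of a
$C^1$ coordinate system, and $|N_b|^{-1}\le C(y_1^2+y_2^2)^{-1/2}$ is
locally integrable.

(b) Let $\psi$ be smooth on $\Hn$, with horizontal gradient
$\nabla_H\psi$, and let $(v_j)$ be a unitary basis of $\CC^n$. The
divergence of $J\nabla_H\psi$ is $\sum_j[Jv_j,v_j]\psi=2nT\psi$. Hence
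$J\nabla_H\psi-2n\psi T$ has zero flux through $\Sigma$, that is,
\[
 \int_\Sigma\bigl(d\psi(JN_b)+2n\psi\sin u\bigr)\,d\sigma=0 .
\]
Since $JN_b$ is tangent, this extends by density to
$\psi\in W^{1,1}(\Sigma)$. The angle $u$ is the latitude of the $C^1$
map $N\colon\Sigma\to S^{2n}$, so it is Lipschitz. Take $\psi=u$.
\end{proof}

\subsection{The Pansu sphere}
The unit Pansu sphere is
\[
 \PS=\bigl\{(z,t): |z|=\cos\theta,\ \ t=\tfrac12(\theta+\sin\theta\cos\theta),
 \ \ |\theta|\le\pi/2\bigr\},
\]
and $\delta_\lambda\PS$ has radius $\lambda$. It is smooth except at the
poles $z=0$, where it is $C^2$: there $\pi/4-|t|$ is $|z|^3$ times a
smooth function of $|z|^2$. On the two caps
$dt/d|z|=-\cos^2\theta/\sin\theta$, so the outward normal is
$N=(\cos\theta-\sin\theta\,J)z+\sin\theta\,T$. Thus $u=\theta$, the
poles are the only characteristic points, and on $\PS^*$
\[
 \nu=(1-\alpha J)z,\qquad z=m(\nu+\alpha e),\qquad \xi'=\{z,Jz\}^\perp .
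\]
Differentiating $|z|^2=\cos^2u$ gives $\nb u=-e$. Hence $\alpha$ is
constant along $\xi'$, and $e(\alpha)Jz=-Jz/m=-(1+\alpha J)e$. Put
$K=\nu+2\alpha Jz=(1+\alpha J)z$. For $E\in\xi'$ we obtain
\[
 E\nu=(1-\alpha J)E,\qquad e(\nu)=2e,\qquad EK=(1+\alpha J)E,\qquad e(K)=0 .
\]
Since $1+\alpha^2=|z|^{-2}$, it follows that on $\PS^*$
\begin{equation}\label{eq:model}
 H=2n,\qquad |K|=1,\qquad |\nb K|^2=\frac{2n-2}{|z|^2}.
\end{equation}

\subsection{The centre map}
On a general boundary, following \cite[Section~2]{CKL}, define
\[
 Y=|N_b|N_b+\sin u\,JN_b,\qquad z_0=z-Y,\qquad t_0=t+\ip{Jz}Y-\tfrac12a .
\]
These maps are $C^1$ on $\Sigma$, and $Y=m(\nu+\alpha e)$ on $\Sigma^*$.
Since $|Y|=\cos u$,
\begin{equation}\label{eq:centre}
 (z,t)=(z_0,t_0)\cdot(Y,\tfrac12a)\in(z_0,t_0)\cdot\PS .
\end{equation}

\begin{proposition}\label{prop:centre}
If $\Sigma$ is connected and $\nb z_0=0$, $\nb u=-e$ on $\Sigma^*$, then
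$\Sigma$ is a left translate of $\PS$.
\end{proposition}
\begin{proof}
For a horizontal tangent vector $E$ we have $EY=E$ and
$Ea=-2m\ip eE$, so
\[
 Et_0=-\ip{Jz}E+\ip{JE}Y+\ip{Jz}E+m\ip eE=\ip E{me-JY}=0 .
\]
Thus $c=(z_0,t_0)$ is annihilated by all horizontal tangent vectors. As
$n\ge2$, the bundle $\xi'$ has local $C^1$ unit sections $E$. The
bracket $[E,JE]$ also annihilates $c$, since the commutator formula for
$C^1$ fields and functions holds in distributions. This bracket is
tangent to $\Sigma$, and $\Theta([E,JE])=-2$. Hence $dc=0$ on the dense
set $\Sigma^*$, and $c$ is constant. By \eqref{eq:centre}, the closed
hypersurface $\Sigma$ lies in the connected hypersurface $c\cdot\PS$, so
the two coincide.
\end{proof}

\section{The second variation and translation speeds}\label{sec:variation}
We expand $P$ and $V$ to second order in the $C^1$ norm. The symmetries
of the Hessian can then be read off, and only its principal part has to
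be computed.

\subsection{Expansion of perimeter and volume}
Let $\iota$ be the inclusion of $\Sigma$, and let
$\X=C^1(\Sigma,\RR^{2n+1})$ be the space of $C^1$ fields along $\Sigma$.
Restrictions of smooth ambient fields are dense in $\X$. For small
$X\in\X$, the map $\phi=\iota+X$ is an embedding, and $P(\phi)$,
$V(\phi)$ refer to its image. Given a positive orthonormal basis
$(\tau_j)$ of $T_p\Sigma$, define a covector $\eta$ at $\phi(p)$ and a
vector $G\in\CC^n$ by
\[
 \eta=dV(\,\cdot\,,d\phi\,\tau_1,\dots,d\phi\,\tau_{2n}),\qquad
 \ip Gv=\eta(v)\quad(v\in\CC^n).
\]
Then
\[
 P(\phi)=\int_\Sigma|G|\,d\sigma,\qquad
 V(\phi)=\frac1{2n+2}\int_\Sigma\eta(D)\,d\sigma .
\]
Both $G$ and $\eta(D)$ are polynomials in $(X,dX)$ with bounded
coefficients. Write $G=N_b+G_1+G_2+\cdots$ by degree, and let $\perp$
denote the component orthogonal to $\nu$.

\begin{lemma}\label{lem:expansion}
As $X\to0$ in $\X$,
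\[
 P(\iota+X)=A+\delta P[X]+\tfrac12\delta^2P(X,X)+o(\|X\|^2),
\]
where $\delta P$ and $\delta^2P$ are the bounded forms
\[
 \delta P[X]=\int_\Sigma\ip\nu{G_1}\,d\sigma,\qquad
 \delta^2P(X,X)=\int_\Sigma\Bigl(\frac{|G_1^\perp|^2}{|N_b|}
 +2\ip\nu{G_2}\Bigr)d\sigma .
\]
The polynomial $V$ has an expansion of the same kind, and the derivative
\eqref{eq:hessian} exists and equals $\delta^2P-h\,\delta^2V$. Likewise
$P''(0)$ exists along smooth ambient variations.
\end{lemma}
\begin{proof}
For $w=G-N_b=O(\|X\|)$ we have on $\Sigma^*$
\[
 \Bigl||G|-|N_b|-\ip\nu w-\frac{|w^\perp|^2}{2|N_b|}\Bigr|
 \le C\frac{|w|^2}{|N_b|}\min\Bigl\{1,\frac{|w|}{|N_b|}\Bigr\}.
\]
This is Taylor's formula if $|w|\le|N_b|/2$, and the triangle inequality
otherwise. Lemma~\ref{lem:basic}(a) and dominated convergence give the
expansion.

In the variations of the last two assertions, every image is a $C^2$
boundary. Hence $G\ne0$ almost everywhere for each parameter value, and
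$\partial_sP=\int\ip{G/|G|}{\partial_sG}\,d\sigma$. The bound
$\bigl|G/|G|-\nu\bigr|\le2|w|/|N_b|$ allows a second differentiation at
the origin under the integral sign. For \eqref{eq:hessian} it yields the
polarization of the form above.
\end{proof}

The \emph{speed} of $X\in\X$ is the function $\varphi_X=\ip XN/|N_b|$ on
$\Sigma^*$. We have $\delta V[X]=\int\varphi_X\,d\sigma_H$, and the
standard first variation formula (cf.\ \cite{RR06}) reads
\begin{equation}\label{eq:first}
 \delta P[X]=\int_\Sigma H\varphi_X\,d\sigma_H
 \qquad\text{if }\operatorname{supp}X\subset\Sigma^* .
\end{equation}
To verify it, extend $\nu$ to a $C^1$ horizontal field that has unit
length near $\operatorname{supp}X$. The flux of this field has the same
first variation $\int\ip\nu{G_1}\,d\sigma$ as $P$, and its divergence
equals $H$ on $\operatorname{supp}X$. The divergence theorem gives
\eqref{eq:first}.

\subsection{Symmetries and the volume constraint}
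Parts (b) and (c) below follow the dilation argument of
\cite[Sections~3.1 and~4.4]{CKL}.

\begin{lemma}\label{lem:stationary}
The boundary is volume-preserving stationary if and only if
$\delta P=h\,\delta V$ on $\X$ for some $h$. In that case $h>0$, $H=h$
on $\Sigma^*$, and $\B=\B_h$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item $\B(Z,\cdot)=0$ if $Z\in\X$ is tangent to $\Sigma$ or generates
left translations.
\item $\B(D,X)=-\delta P[X]$ for all $X\in\X$.
\item $\Sigma$ is volume-preserving stable if and only if $\B$ has index
one. In that case $\Sigma$ is connected and
\begin{equation}\label{eq:stable}
 \B(X,X)+\frac{\delta P[X]^2}{(2n+1)A}\ge0\qquad\text{for all }X\in\X .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
By homogeneity, $\delta P[D]=(2n+1)A$ and $\delta V[D]=(2n+2)|\Omega|$
are positive. Projecting along $D$ shows that smooth fields are dense in
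$\ker\delta V$. Each smooth $X\in\ker\delta V$ is the velocity of the
volume-preserving variation $\delta_{\lambda(s)}\circ(\Id+sX)$, where
$\lambda(s)^{2n+2}=|\Omega|/V(\iota+sX)$. Stationarity therefore means
that $\delta P$ vanishes on $\ker\delta V$, that is,
$\delta P=h\,\delta V$. Taking $X=D$ gives $h>0$, and \eqref{eq:first}
gives $H=h$.

The linear term of $P-hV$ now vanishes. By Lemma~\ref{lem:expansion},
every family $\phi_s=\iota+sX+o(s)$ in $C^1$ satisfies
\begin{equation}\label{eq:path}
 (P-hV)(\phi_s)=(P-hV)(\iota)+\tfrac12s^2\B(X,X)+o(s^2).
\end{equation}

(a) Compose $\iota+sX$ with the time-$s$ flow of $Z$, on the right if
$Z$ is tangent and on the left if $Z$ generates translations. This does
not change $P$ or $V$, and the new family is $\iota+s(X+Z)+o(s)$ in
$C^1$. Hence $\B(X+Z,X+Z)=\B(X,X)$ for all $X$.

(b) The family $\delta_{1+s}\circ(\iota+sX)$ has velocity $D+X$, and
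along it $P-hV$ equals
$(1+s)^{2n+1}P(\iota+sX)-h(1+s)^{2n+2}V(\iota+sX)$. Comparing the terms
of order $s^2$ that are linear in $X$ gives
\[
 \B(D,X)=(2n+1)\delta P[X]-(2n+2)h\,\delta V[X]=-\delta P[X].
\]

(c) By \eqref{eq:path} and density, stability means that $\B\ge0$ on
$\ker\delta V$. By (b), this kernel is the $\B$-orthogonal complement of
$D$, and $\B(D,D)=-(2n+1)A<0$. Stability is thus equivalent to index one
on $\X$, and by density the index is the same on $C^2$ ambient fields.
The left side of \eqref{eq:stable} is the value of $\B$ on the
projection of $X$ to $\ker\delta V$. Finally, let $D_i$ equal $D$ on a
component $\Sigma_i$ and zero on the others. These fields are mutually
$\B$-orthogonal, and $\B(D_i,D_i)=\B(D,D_i)=-(2n+1)P(\Sigma_i)<0$. So
index one allows only one component.
\end{proof}

\subsection{The cancellation formula}
Let $\Sigma$ be stationary. A function $\varphi$ on $\Sigma^*$ is a
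speed exactly when $\varphi\cos u$ extends to some $f\in C^1(\Sigma)$,
and it is then the speed of $fN$. A speed times a $C^1$ function on
$\Sigma$ is again a speed. By Lemma~\ref{lem:stationary}(a),
\[
 Q(\varphi_X,\varphi_{X'})=\B(X,X')
\]
is a well-defined form on speeds. Left translations are generated by $T$
and by $v+2\ip{Jz}vT$, $v\in\CC^n$. Their speeds are $\alpha$ and
$\ip Kv$, where
\[
 K=\nu+2\alpha Jz .
\]
Thus $\alpha$ and the components of $K$ lie in the kernel of $Q$.

\begin{proposition}[Cancellation formula]\label{prop:cancel}
Let $\varphi$, $\psi$ and the components of $U\colon\Sigma^*\to\CC^n$ be
speeds with $\varphi^2=\ip KU+\alpha\psi$. Then
\[
 Q(\varphi,\varphi)=\int_\Sigma\bigl(|\nb\varphi|^2-\ip{\nb K}{\nb U}
 -\ip{\nb\alpha}{\nb\psi}\bigr)\,d\sigma_H,
\]
and the integrand is integrable.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:expansion}, the integrand of $\B(fN,fN)$ is
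$|N_b|^{-1}$ times a quadratic form in $(f,df)$ with bounded
coefficients. To find the part quadratic in $df$, set $f=0$ at the point
considered. There $\eta=\ip{N-\grad f}{\cdot}$, with $\grad$ the
Riemannian gradient on $\Sigma$. This is affine in $df$, so $G_2$ and
the volume contribute nothing, while $G_1^\perp=-\nb f$. The remaining
terms are linear in $f\,df=\frac12d(f^2)$ and $f^2$. Polarizing, we
obtain for $f,g\in C^1(\Sigma)$
\begin{equation}\label{eq:structure}
 \B(fN,gN)=\int_\Sigma\bigl(\ip{\nb f}{\nb g}+\omega(fg)+\gamma fg\bigr)
 \frac{d\sigma}{|N_b|},
\end{equation}
with a fixed bounded tangent field $\omega$ and a fixed bounded function
$\gamma$.

Now take speeds with $\sum\varphi_j\psi_j=0$, and put
$f_j=\varphi_j\cos u$ and $g_j=\psi_j\cos u$. As $\sum f_jg_j=0$, the
terms in $\omega$ and $\gamma$ cancel when \eqref{eq:structure} is
summed. In the product rule for $\sum\ip{\nb f_j}{\nb g_j}$, derivatives
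of $\cos u$ are multiplied by $\sum\varphi_j\psi_j$ or by its gradient,
so this sum equals $\cos^2u\sum\ip{\nb\varphi_j}{\nb\psi_j}$. Therefore
\[
 \sum Q(\varphi_j,\psi_j)=\int_\Sigma\sum\ip{\nb\varphi_j}{\nb\psi_j}\,d\sigma_H,
\]
with an integrable density by Lemma~\ref{lem:basic}(a). Apply this to
the relation $\varphi^2-\ip KU-\alpha\psi=0$. Every term on the left
except $Q(\varphi,\varphi)$ vanishes.
\end{proof}

\section{The centre identity and rigidity}\label{sec:rigidity}
For the test function $F=1+u\alpha$, the integrand in
Proposition~\ref{prop:cancel} can be evaluated pointwise. The result is
the identity underlying \cite[Theorem~4.1]{CKL}.

\begin{theorem}[Centre identity]\label{thm:identity}
Let $\Sigma$ be volume-preserving stationary with multiplier $h$. Then
$F$ is a speed, the integral
\[
 \En=\int_\Sigma\bigl(|\nb z_0|^2+2|\nb u+e|^2\bigr)\,d\sigma_H
\]
is finite, and
\[
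 Q(F,F)=(2n+1)A-2h\int_\Sigma F\,d\sigma_H-\En .
\]
\end{theorem}

\subsection{Proof of the identity}
Put $U=m\nu+ae$ and $b=a+uF$. By \eqref{eq:profiles},
$F^2=F+u\alpha F=m+\alpha b$. Since $\ip\nu U=m$, this reads
\begin{equation}\label{eq:relation}
 F^2=\ip KU+\alpha\bigl(b-2\ip{Jz}U\bigr).
\end{equation}
All entries are speeds. Indeed, $U\cos u=mN_b+aJN_b$ is $C^1$ on
$\Sigma$, and
\[
 F\cos u=\cos u+u\sin u,\qquad b\cos u=2u\cos u+(m+u^2)\sin u
\]
are $C^1$ functions of $\sin u\in[-1,1]$, with derivatives $u$ and
$3m+u^2$. Proposition~\ref{prop:cancel} and $K=\nu+2\alpha Jz$ give
$Q(F,F)=\int(I_1-I_2-2I_3)\,d\sigma_H$, where
\[
 \begin{aligned}
 I_1&=|\nb F|^2-\ip{\nb\alpha}{\nb b},\qquad I_2=\ip{\nb\nu}{\nb U},\\
 I_3&=\ip{\nb(\alpha Jz)}{\nb U}-\bigl\langle\nb\alpha,\nb\ip{Jz}U\bigr\rangle .
 \end{aligned}
\]

First, \eqref{eq:profiles} gives $dF=a\,d\alpha$ and
$db=(2m^2+mF+ua)\,d\alpha=(3m^2+a^2)\,d\alpha$. Hence
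\[
 I_1=-3m^2|\nb\alpha|^2=-3|\nb u|^2 .
\]

Next, write $Y=\cos u\,R\nu$ with the rotation $R=\cos u+\sin u\,J$.
Then $dY=R(\cos u\,d\nu+Re\,du)$, where $Re=\cos u\,e-\sin u\,\nu$.
Since $d\nu$ is orthogonal to $\nu$ and to $J\,d\nu$, and $da=2m\,du$,
\[
 |dY|^2-du^2=m|d\nu|^2+2m\ip{d\nu}e\,du=\ip{d\nu}{dU}.
\]
Evaluating on each $E_i$ and summing gives
\[
 I_2=|\nb Y|^2-|\nb u|^2 .
\]

In $I_3$ the terms containing $z$ cancel, leaving
\[
 I_3=\sum_i\bigl(\alpha\ip{JE_i}{E_iU}-(E_i\alpha)\ip{JE_i}U\bigr)
 =2\ip{\nb\alpha}{JU}-\tr\nb(\alpha JU).
\]
Here $JU=me-a\nu$, so $\ip{\nb\alpha}{JU}=e(u)$ and $\alpha JU=Y-F\nu$.
Also $\tr\nb(F\nu)=hF$. Thus
\[
 I_3=2e(u)-\tr\nb Y+hF .
\]

Finally, $z_0=z-Y$ gives $|\nb z_0|^2=2n-1-2\tr\nb Y+|\nb Y|^2$, and so
\[
 \begin{aligned}
 I_1-I_2-2I_3
 &=-\bigl(|\nb Y|^2-2\tr\nb Y\bigr)-2\bigl(|\nb u|^2+2e(u)\bigr)-2hF\\
 &=2n+1-2hF-|\nb z_0|^2-2|\nb u+e|^2 .
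 \end{aligned}
\]
The left side and $F$ are integrable, so $\En$ is finite. Integration
proves Theorem~\ref{thm:identity}.\qed

\subsection{Rigidity}
\begin{proof}[Proof of \textup{(ii)} $\Rightarrow$ \textup{(i)} in Theorem~\ref{thm:main}]
The dilation $\delta_\lambda$ preserves stability and replaces $h$ by
$h/\lambda$, so we may assume $h=2n$. Put
\[
 M=(2n+1)A,\qquad \beta=\int_\Sigma\ip{\nb u+e}e\,d\sigma_H
 =A+\int_\Sigma e(u)\,d\sigma_H .
\]
If $X$ has speed $F$, then Lemma~\ref{lem:basic}(b) gives
$\delta P[X]=2n\int F\,d\sigma_H=M-\beta$. By \eqref{eq:stable} and
Theorem~\ref{thm:identity},
\[
 0\le M-2(M-\beta)-\En+\frac{(M-\beta)^2}M=\frac{\beta^2}M-\En .
\]
The Cauchy--Schwarz inequality gives $\beta^2\le A\En/2$, so $\En=0$.
Hence $\nb z_0=0$ and $\nb u=-e$ on $\Sigma^*$. The boundary is
connected by Lemma~\ref{lem:stationary}(c), and
Proposition~\ref{prop:centre} shows that it is a translate of $\PS$.
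\end{proof}

\section{Stability of Pansu spheres}\label{sec:stability}
On $\PS$ we apply the cancellation formula with $\alpha$ to rotationally
invariant speeds, and with $K$ to speeds of zero rotational average. The
second case needs only the first eigenvalue of the sub-Laplacian on a
round sphere, which is classical~\cite{Folland}.

\begin{lemma}\label{lem:poincare}
Let $\psi$ be a $C^1$ function with zero mean on the round sphere
$\{|z|=r\}\subset\CC^n$, and let $\nabla'\psi$ be the component of its
gradient in $\{z,Jz\}^\perp$. Then
$\int|\nabla'\psi|^2\ge(2n-2)r^{-2}\int\psi^2$.
\end{lemma}
\begin{proof}
Take $r=1$ and let $L$ be differentiation along $Jz$, so that
$|\nabla'\psi|^2=|\grad\psi|^2-(L\psi)^2$. The operator $L$ preserves
the spherical harmonics of degree $k$. Its $L^2$ norm on them is at most
$k$, since they restrict to trigonometric polynomials of degree at most
$k$ on the Hopf circles. Different degrees are therefore orthogonal for
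$\int|\nabla'\psi|^2$, and on degree $k\ge1$ this form is at least
$k(k+2n-2)-k^2\ge2n-2$ times $\int\psi^2$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:stationary}(c) gives (ii) $\Leftrightarrow$ (iii).
Translations and dilations preserve stability, so it remains to show
that $\PS$ is stationary with $h=2n$ and has index at most one. The
direction $D$ then makes the index exactly one, and scaling gives the
radius $2n/h$.

Let $\chi_\varepsilon$ be a smooth function of $|z|$ with values in
$[0,1]$, equal to $0$ for $|z|\le\varepsilon$ and to $1$ for
$|z|\ge2\varepsilon$, with $|d\chi_\varepsilon|\le C/\varepsilon$. By
\eqref{eq:model} and \eqref{eq:first}, the form $\delta P-2n\,\delta V$
vanishes on $\chi_\varepsilon X$ for every $X\in\X$. On
$(1-\chi_\varepsilon)X$ it is $O(\varepsilon^{2n-1})$, because $G_1$ has
bounded coefficients. Hence $\PS$ is stationary with $h=2n$.

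Suppose that $\B$ is negative definite on a plane. By
Lemma~\ref{lem:stationary}(a) and density, we may assume that the plane
consists of fields $fN$ with $f$ smooth on $\Hn$. Choose in it a field
$fN$ with $\B(fN,fN)<0$ such that $f$ has zero mean on the equator
$\{u=0\}$. The group $\mathrm U(n)$ acts on the variable $z$ and
preserves $\PS$, $P$ and $V$, hence also $\B$. Let $\bar f$ be the
$\mathrm U(n)$-average of $f$, and put $g=f-\bar f$. Invariance gives
$\B(\bar fN,gN)=0$. We show that $\B$ is nonnegative on both $\bar fN$
and $gN$, which is a contradiction.

The function $\bar f$ vanishes on the equator, where $\PS$ is smooth and
$du\ne0$. Thus $\bar f=\rho\sin u$ with $\rho\in C^1(\PS)$, and
$\bar fN$ has speed $\rho\alpha$. Proposition~\ref{prop:cancel}, applied
to $(\rho\alpha)^2=\alpha\cdot\rho^2\alpha$, gives
\[
 Q(\rho\alpha,\rho\alpha)
 =\int_\PS\bigl(|\nb(\rho\alpha)|^2-\ip{\nb\alpha}{\nb(\rho^2\alpha)}\bigr)\,d\sigma_H
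 =\int_\PS\alpha^2|\nb\rho|^2\,d\sigma_H\ge0 .
\]

The function $g$ vanishes at the poles, so $\chi_\varepsilon g$ is
bounded in $C^1(\PS)$ uniformly in $\varepsilon$. By
\eqref{eq:structure} and Lemma~\ref{lem:basic}(a),
$\B(gN,gN)$ is the limit of $Q(\varphi,\varphi)$ as $\varepsilon\to0$,
where $\varphi=\chi_\varepsilon g/\cos u$. This speed vanishes near the
poles, so the components of $\varphi^2K$ are speeds too. Since $|K|=1$,
we have $\varphi^2=\ip K{\varphi^2K}$ and $\ip K{dK}=0$.
Proposition~\ref{prop:cancel} and \eqref{eq:model} give
\[
 Q(\varphi,\varphi)=\int_\PS\Bigl(|\nb\varphi|^2-\frac{2n-2}{|z|^2}\varphi^2\Bigr)\,d\sigma_H .
\]
Each parallel $\{u=\text{const}\}$ is a round sphere of radius $|z|$ on
which $\varphi$ has zero mean. The space $\xi'=\{z,Jz\}^\perp$ is
tangent to it, so $|\nb\varphi|\ge|\nabla'\varphi|$. As $d\sigma_H$ is
$\mathrm U(n)$-invariant, Lemma~\ref{lem:poincare} applied on each
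parallel gives $Q(\varphi,\varphi)\ge0$. Hence $\B(gN,gN)\ge0$.
\end{proof}

\begin{remark}[The case $n=1$]
The hypothesis $n\ge2$ is used twice. It makes $|N_b|^{-1}$ integrable
in Lemma~\ref{lem:basic}(a), and it makes $\xi'$ nontrivial in
Proposition~\ref{prop:centre}. For $n=1$ we refer to \cite{RR08,HR}.
\end{remark}

\end{document}
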